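# A short proof of the line-and-surface limit for nematic colloids in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alouges, Chambolle and Stantejsky proved that the Landau–de Gennes energy outside a particle, in a magnetic field, converges to an energy of surfaces and the lines that bound them. We give a short proof in the same generality, using only classical geometric measure theory. One weighted Crofton formula gives all the surface terms with their sharp constants. An elementary disc-growing argument gives the line term. A single formula gives the recovery sequence.

## 1. The theorem

### Setting

Let $\mathcal S_0$ be the space of symmetric traceless $3\times3$ matrices. For a unit vector $n=(n',n_3)\in\mathbb C\times\mathbb R$, put $Q[n]=s_*(n\otimes n-\frac13I)$, where $s_*>0$. Let $\mathcal N$ be the set of these matrices, $d_{\mathcal N}$ the distance to $\mathcal N$, and $Q_\infty=Q[\mathbf e_3]$.

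The bulk potential $f$ is the Landau–de Gennes quartic. We use only that it is smooth and comparable to $d_{\mathcal N}^2(1+d_{\mathcal N}^2)$. The magnetic potential $g$ is $C^2$ away from $0$ and satisfies
$$|g(Q)|\le C(1+|Q|^4),\qquad g(Q[n])=c_*^2|n'|^2,\qquad c_*>0 .$$

The particle is a compact set $E\subset\mathbb R^3$ with $C^2$ boundary $\mathcal M$ and outer normal $\nu$. Put $\Omega=\mathbb R^3\setminus E$, $\Gamma=\{\nu_3=0\}$ and $\mathcal M_-=\{\nu_3<0\}$. Assume that the tangential gradient of $\nu_3$ does not vanish on $\Gamma$.

Fix sequences $\eta=\eta_k\to0$ and $\xi=\xi_k\to0$ with $\eta|\log\xi|\to\beta\in(0,\infty)$. The index $k$ is always large, so $\xi$ is smaller than any given power of $\eta$. Define
$$W_k=\frac f{\xi^2}+\frac g{\eta^2}+C_0,\qquad e_k(Q)=\tfrac12|\nabla Q|^2+W_k(Q),\qquad \mathcal E_k(Q)=\int_\Omega e_k(Q),$$
where $C_0=C_0(k)$ makes $\min W_k=0$. Let $Q_k^\infty$ be a minimum point of $W_k$. The admissible class is
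$$\mathcal A_k=\{Q\in Q_k^\infty+H^1(\Omega,\mathcal S_0): Q=Q[\nu]\text{ on }\mathcal M\}.$$

*Chains* are flat chains mod 2. We write $\mathbb M$ for mass, $\|A\|$ for the mass measure of $A$, and $[G]$ for the chain carried by a set $G$. Two chains *agree in* an open set if their sum is supported outside it. We say that $A_k\to A$ *locally* if, for every ball $B$, the chains $A_k+A$ agree in $B$ with chains whose flat norms tend to $0$.

Let $\mathcal A_0$ be the set of pairs $(T,S)$, a 2-chain and a 1-chain supported in $\overline\Omega$, with $\partial T=S+\Gamma$. With $\kappa=\frac\pi2s_*^2\beta$, put
$$\mathcal E_0(T,S)=2s_*c_*\int_{\mathcal M}(1-|\nu_3|)\,d\mathcal H^2+4s_*c_*\int_{\mathcal M}|\nu_3|\,d\|T\|+4s_*c_*\|T\|(\Omega)+\kappa\,\mathbb M(S).$$
The value is $+\infty$ if either mass is infinite.

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ denote the eigenvalues, and let $\mathcal C=\{\lambda_1=\lambda_2\}\subset\mathcal S_0$. A matrix outside $\mathcal C$ has a leading unit eigenvector $\pm n$, and $Q[n]$ is its nearest point in $\mathcal N$. Let $\mathcal T$ be the set of matrices outside $\mathcal C$ with $n_3=0$.

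A *regularization* of a sequence $Q_k\in\mathcal A_k$ consists of maps $\widetilde Q_k\in\mathcal A_k\cap C^\infty(\Omega)\cap C^1(\overline\Omega)$ and matrices $Y_k\to0$ in $\mathcal S_0$ with the following properties.

* $\|\widetilde Q_k-Q_k\|_{H^1}+\|e_k(\widetilde Q_k)-e_k(Q_k)\|_{L^1}\to0$.
* $T_k=(\widetilde Q_k-Y_k)^{-1}(\mathcal T)$ and $S_k=(\widetilde Q_k-Y_k)^{-1}(\mathcal C)$ are smooth submanifolds of $\Omega$, and $\partial T_k=S_k+\Gamma_k$.
* The curves $\Gamma_k\subset\mathcal M$ are as smooth as $\nu$, and converge to $\Gamma$ in Hausdorff distance and in flat norm.

**Theorem** ([3, Theorem 3.1]).

**(i)** *Every sequence $Q_k\in\mathcal A_k$ with $\eta\mathcal E_k(Q_k)\le C$ has a regularization with the following property. Every subsequence has a further subsequence along which $T_k\to T$ and $S_k\to S$ locally, for some $(T,S)\in\mathcal A_0$, and*
$$\liminf\eta\mathcal E_k(Q_k)\ge\mathcal E_0(T,S).$$

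**(ii)** *For every $(T,S)\in\mathcal A_0$ there are $Q_k\in\mathcal A_k$ with $\|Q_k\|_\infty\le\max(|Q_k^\infty|,|Q_\infty|)$, and a regularization, such that $T_k\to T$ and $S_k\to S$ locally and*
$$\limsup\eta\mathcal E_k(Q_k)\le\mathcal E_0(T,S).$$

Three points of the wording in [3] are made precise here.

1. The limit chains are supported in $\overline\Omega$, as every limit of $T_k$ must be.
2. The convergence written there as $\mathbb F(T_k-T,B)\to0$, for bounded $B\subset\Omega$, is read as local flat convergence. It cannot mean convergence of the restrictions to every such $B$. For $(T,S)=([\mathcal M_-],0)$, that would force $T_k\to0$ and $S_k\to0$ locally, whereas $\partial T_k+S_k\to\Gamma\neq0$.
3. The uniform bound is stated there as $|Q_k^\infty|$. This is our bound when $|Q_k^\infty|\ge|Q_\infty|$. Otherwise the boundary condition makes the maximum necessary.

### Previous work and what is new

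Alama, Bronsard and Lamy [1] treated a spherical particle when $\eta|\log\xi|\to0$. Alouges, Chambolle and Stantejsky treated $\beta>0$, first for equivariant maps around a sphere [2] and then in general [3]. I know of no other proof of the general theorem.

The lower bound in [3] uses a quantitative mollification, surgery near the defect cores, a blow-up, and a separate analysis of the boundary layer. It imports the line term from the $\Gamma$-convergence theorem of Canevari and Orlandi [4]. The upper bound uses the regularity theory of almost minimal curves and surfaces, including boundary regularity, and then glues several local constructions.

We use no result of [1–4] and no regularity theory. The new proof rests on three observations.

* The three surface terms of $\mathcal E_0$ together form an *average of masses*; see (9). Their lower bound follows from Crofton's formula and lower semicontinuity of mass.
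* The square discarded in the Modica–Mortola inequality pays for the lines. Since $\mathbb M(S_k)$ need only be bounded by a power of $1/\eta$, a short argument on a random grid suffices.
* The solid angle of $S$ supplies a global phase. With it, formula (16) produces walls, boundary layer and line defects at once.

Our regularization is also slightly stronger. In [3] it is close in $L^2$ and may add a constant to the energy on each bounded set.

Several ideas are borrowed. Averaging over $Y$ comes from Hardt, Kinderlehrer and Lin [5], and is used in [3, 4]. Averaging over hyperplanes is used for BV liftings by Dávila and Ignat [6] and by Ignat and Lamy [7]. The grid follows Alberti, Baldo and Orlandi [8]. Growing and merging discs is due to Jerrard [9] and Sandier [10]; see [11] for integrands of linear growth. The truncated profile is Modica's [12]. Solid angles are used to build director fields in [13].

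## 2. Preliminaries

Besides the area, coarea and homotopy formulas and Sard's theorem, we use four classical facts.

**(G1)** A finite-mass $m$-chain is $[A]$ for a rectifiable set $A$. Its mass measure is $\mathcal H^m$ restricted to $A$, and addition is symmetric difference [14, Theorem 10.1]. A bounded open set $U\subset\mathbb R^3$ with $\mathcal H^2(\partial U)<\infty$ has $\mathbb M(\partial[U])<\infty$. Every compactly supported 2-cycle of finite mass is $\partial[U]$ for some bounded measurable $U$.

**(G2)** Mass on open sets is lower semicontinuous under local convergence. If $\limsup(\|A_k\|+\|\partial A_k\|)(B)\le C$ for every ball $B$, with $C$ independent of $B$, then a subsequence converges locally to a chain of finite mass and finite boundary mass. This is [14, Corollary 7.5], localized by slicing.

**(G3)** (Deformation theorem [14, 15].) Suppose that $\mathbb M(X)<\infty$, that $\partial X$ is polyhedral, and that $r>0$. Then $X=P+\partial V$, where $P$ is polyhedral, both chains lie within $Cr$ of $\operatorname{spt}X$, and
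$$\mathbb M(P)\le C\mathbb M(X)+Cr\,\mathbb M(\partial X),\qquad \mathbb M(V)\le Cr\,\mathbb M(X).$$

**(G4)** If $\Sigma\subset\mathbb R^3$ is a finite union of Lipschitz images of closed triangles, then $|\{\operatorname{dist}(\cdot,\Sigma)<r\}|/(2r)\to\mathcal H^2(\Sigma)$ as $r\to0$ [16, 3.2.39].

We also need two properties of $W_k$. Where $d_{\mathcal N}\ge\eta^2$ we have $f\ge c\eta^4(1+|Q|^4)$, so $f/\xi^2$ dominates $|g|/\eta^2$. Both vanish at $Q_\infty$. Hence the minimum of $W_k$ is attained near $\mathcal N$, and
$$C_0\ge0,\qquad W_k\ge c\,\eta^4/\xi^2\quad\text{where }d_{\mathcal N}\ge\eta^2.\tag{1}$$
Near $\mathcal N$,
$$W_k-C_0\ge c\,d_{\mathcal N}^2/\xi^2-Cd_{\mathcal N}/\eta^2+c_*^2|n'|^2/\eta^2 .$$
Thus $C_0\le C\xi^2/\eta^4$, and $d_{\mathcal N}+|n'|^2\le C\xi^2/\eta^2$ at $Q_k^\infty$. The segment $[Q_\infty,Q_k^\infty]$ therefore has length $O(\xi/\eta)$ and stays within $O(\xi^2/\eta^2)$ of $\mathcal N$. Consequently
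$$Q_k^\infty\to Q_\infty,\qquad \max_{[Q_\infty,Q_k^\infty]}W_k\to0.\tag{2}$$

## 3. Reduction to a line field

Outside $\mathcal C$, the map $P\mapsto\pm n$ is smooth. It is a submersion because it commutes with rotations. So $\mathcal T$ is a smooth hypersurface.

Let $\mathcal L=\{-tQ_\infty:t\ge0\}\subset\mathcal C$. Near a point of $\mathcal C\setminus\mathcal L$, the plane spanned by the two leading eigenvectors depends smoothly on $P$ and is not horizontal. Choose a smooth orthonormal basis $a_1,a_2$ of this plane with $a_1$ horizontal, and put
$$z(P)=Pa_1\cdot a_1-Pa_2\cdot a_2+2i\,Pa_1\cdot a_2 .$$
Varying $P$ within this $2\times2$ block shows that $z$ is a submersion. Diagonalizing the block gives, locally,
$$\mathcal C=\{z=0\},\qquad \pm n=a_1\cos\tfrac{\arg z}2+a_2\sin\tfrac{\arg z}2,\qquad \mathcal T=\{z\in(0,\infty)\}.\tag{3}$$
So, away from $\mathcal L$, the set $\mathcal T\cup\mathcal C$ is a hypersurface with boundary $\mathcal C$, and $n$ changes sign around $\mathcal C$.

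Put $\Omega_k=\Omega\cap B(0,\eta^{-1/4})$, $t_0=\eta^{-18}$ and $t_1=\eta^5/\xi$. For $\rho\geq 0$ define
$$\Phi(\rho)=2\int_{t_0}^{t_1}(\rho-t)_+\,dt\ \le\ \min\{(\rho-t_0)_+^2,\ 2t_1\rho\}.$$

**Proposition 1.** *Suppose $\eta\mathcal E_k(Q_k)\le C$. There is a regularization with the following properties. Let $\pm n$ be the leading eigenvector of $\widetilde Q_k-Y_k$ on $\overline\Omega\setminus S_k$. Put $\rho=|\nabla n|$ and $\mu_k=\eta s_*^2\Phi(\rho)\,dx$ on $\Omega$. Then $\rho\in L^1(\Omega)$ and*
$$\mathbb M(S_k)\le C\eta^{-5},\qquad \mu_k(\Omega)\le C,\qquad \int_{\Omega_k}|n'|^2\le C\eta,\tag{4}$$
$$2s_*c_*\int_{\Omega_k}|n'|\rho+\mu_k(\Omega_k)\le\eta\mathcal E_k(Q_k)+o(1).\tag{5}$$
*Outside a bounded set, $\pm n$ is constant with $|n'|=o(1)$. On $\mathcal M$ it has an orientation $\nu^k$, and $\nu^k\to\nu$ in $C^1$. If each $Q_k$ is Lipschitz and constant outside a bounded set, we may also require $\|\widetilde Q_k-Q_k\|_\infty\to0$.*

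**Proof.** *Smoothing.* Extend $Q[\nu]$ to a map $\bar Q\in C^1(\overline\Omega)\cap C^\infty(\Omega)$ equal to $Q_k^\infty$ outside a bounded set. Approximate $Q_k-\bar Q\in H^1_0(\Omega)$ by $C_c^\infty(\Omega)$ maps in $H^1$, hence in $L^2\cap L^4$. In the Lipschitz case, cutting off and mollifying also gives uniform convergence.

Since $0\le W_k(Q)\le C_k(|Q-Q_k^\infty|^2+|Q-Q_k^\infty|^4)$, dominated convergence gives convergence of the energy densities in $L^1$ when $g$ is continuous. A discontinuity of $g$ at $0$ adds an error of at most $C\eta^{-2}|\{Q_k=0\}|$, which is $o(1)$ by (1). Take a sufficiently close approximant as $\widetilde Q_k$, and call it $Q$ in this proof.

*Choice of $Y_k$.* Let $\delta=\eta^2$, and let $Y$ be uniformly distributed in the ball $B_\delta(0)\subset\mathcal S_0$. Almost surely $Q-Y$ misses $\mathcal L$, which has codimension four, and is transverse to $\mathcal T$ and $\mathcal C\setminus\mathcal L$.

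On $\mathcal M$, the leading eigenvector $\nu^k$ is a smooth function of $(\nu,Y)$, so it is $O(\delta)$-close to $\nu$ in $C^1$. By the implicit function theorem, the curves $\Gamma_k=\{\nu^k_3=0\}$ converge to $\Gamma$ in $C^1$. In particular they have bounded length, and converge in Hausdorff distance and flat norm. By (3), $\overline{T_k}$ is a compact surface with boundary $S_k\cup\Gamma_k$. So almost every $Y$ gives a regularization.

The set $\mathcal C$ is a cone over a compact smooth surface. Therefore, for every $Z\in\mathcal S_0$ and $r\le\delta$,
$$\mathcal H^3(\mathcal C\cap B_\delta(Z))\le C\delta^3,\qquad |\{\operatorname{dist}(\cdot,\mathcal C)<r\}\cap B_\delta(Z)|\le Cr^2\delta^3 .$$
For a plane $\Pi$, the map $(x,Z)\mapsto Q(x)-Z$ on $(\Pi\cap\Omega)\times\mathcal C$ has Jacobian at most $|\nabla Q|^2$. The area formula and the first bound give
$$\mathbb E\,\#(S_k\cap\Pi)\le C\delta^{-2}\int_{\Pi\cap\Omega}|\nabla Q|^2 .$$
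Integrating over the three families of coordinate planes yields $\mathbb E\,\mathbb M(S_k)\le C\eta^{-5}$.

Write $P=Q-Y$. Differentiating $Pn=\lambda_1n$ shows that $(\lambda_1-P)\partial_in$ is the component of $(\partial_iQ)n$ orthogonal to $n$. Hence
$$\sqrt2\,(\lambda_1-\lambda_2)\rho\le|\nabla Q|.\tag{6}$$
Also $\lambda_1-\lambda_2\ge\operatorname{dist}(P,\mathcal C)$, so the second bound gives $\mathbb E\rho\le C|\nabla Q|/\delta$ pointwise.

Let $D=\{d_{\mathcal N}(Q)>\delta\}$. By (1), $|D|\le C\xi^2\eta^{-5}$. Cauchy–Schwarz then gives $\mathbb E\int_D\rho\le C\xi\eta^{-5}$. By Markov's inequality, we can choose $Y_k$ with
$$\mathbb M(S_k)\le C\eta^{-5},\qquad \int_D\rho\le C\xi\eta^{-5}.$$
Since $\Phi(\rho)\le2t_1\rho$, we get $\mu_k(D)\le C\eta$. Thus $D$ is negligible in (4) and (5).

*The estimate outside $D$.* There $|Q-Q[n]|\le3\delta$ and $\lambda_1-\lambda_2\ge s_*-C\delta$. By (6), $\rho\le C|\nabla Q|$, which gives $\rho\in L^1$ and $\mu_k(\Omega)\le C$. Using also $W_k\ge g/\eta^2$, we obtain
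$$e_k(Q)\ge(1-C\delta)s_*^2(\rho^2+a^2)-C,\qquad a:=\frac{c_*|n'|}{s_*\eta}\le t_0 .$$
Finally,
$$\rho^2+a^2=2a\rho+(\rho-a)^2\ge2a\rho+\Phi(\rho).$$
Multiply by $\eta$ and integrate over $\Omega_k\setminus D$. Since $\eta|\Omega_k|\to0$, this gives (5) and the last bound in (4). ∎

## 4. Surfaces: a weighted Crofton formula

Let $p$ be a random point of the upper unit hemisphere, with probability density $p_3/\pi$.

**Lemma 2.** *For a smooth line field $\pm n$ on an open set $O\subset\mathbb R^3$,*
$$\mathbb E\,\mathcal H^2(\{n\cdot p=0\})\le\frac12\int_O|n'|\,|\nabla n|.\tag{7}$$
*For a unit vector $v$,*
$$\mathbb P(v\cdot p<0)=\tfrac12(1-v_3).\tag{8}$$

**Proof.** Both sides of (7) are measures in $O$, so we may work locally and orient $n$. The hypersurface $\{(x,p):n(x)\cdot p=0\}$ of $O\times S^2$ has normal $(\nabla_x(n\cdot p),n)$. The coarea factors of its projections to $S^2$ and to $O$ therefore have ratio $|\nabla_x(n\cdot p)|$. Applying the coarea formula to both projections gives
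$$\mathbb E\,\mathcal H^2(\{n\cdot p=0\})=\frac1{2\pi}\int_O\int_{S^2\cap n(x)^\perp}|p_3|\,|\nabla_x(n\cdot p)|\,d\mathcal H^1(p)\,dx .$$
On this great circle, $\int p_3^2=\pi|n'|^2$ and $\int|\nabla_x(n\cdot p)|^2=\pi|\nabla n|^2$. Cauchy–Schwarz gives (7).

For (8), apply the divergence theorem to the constant field $\mathbf e_3$ on the wedge $\{|x|<1,\ x_3>0,\ x\cdot v<0\}$. The flux through the curved face is $\pi\,\mathbb P(v\cdot p<0)$. The fluxes through the two half-discs are $-\pi/2$ and $\pi v_3/2$. ∎

Put $G_p=\{x\in\mathcal M:\nu_3\,(\nu\cdot p)<0\}$. By (8), a point of $\mathcal M\setminus\Gamma$ lies in $G_p$ with probability $\vartheta=\frac12(1-|\nu_3|)$. So it belongs to $T+[G_p]$ with probability $\vartheta$ if it is not in $T$, and with probability $1-\vartheta=\vartheta+|\nu_3|$ if it is. For chains of finite mass, this proves
$$\boxed{\ \mathcal E_0(T,S)=4s_*c_*\,\mathbb E\,\mathbb M(T+[G_p])+\kappa\,\mathbb M(S).\ }\tag{9}$$

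## 5. Lines: a random grid

We keep the notation of Proposition 1 and put $h=\eta^6$, so that $t_0=h^{-3}$.

**Lemma 3.** *Fix an orthonormal basis $\tau_1,\tau_2,\tau_3$. There is a random polygonal cycle $S_k'$, with edges parallel to the $\tau_i$, such that always*
$$S_k+S_k'=\partial R_k,\qquad \mathbb M(R_k)\le C\sqrt\eta .$$
*For an open set $O$, let $\operatorname{len}_i(O)$ be the length in $O$ of the edges parallel to $\tau_i$. Then*
$$\kappa\,\mathbb E\operatorname{len}_i(O)\le(1+o(1))\,\mu_k(O+B_h).\tag{10}$$

**Proof.** *The cycle.* Take a cubic grid of mesh $h$, with axes $\tau_i$ and uniformly random offset. Almost surely $S_k$ meets the grid planes transversally in finitely many points, which we call crossings. Their expected number is at most $3\mathbb M(S_k)/h$.

Once the planes of one family are fixed, each of their crossings lies within $h^3$ of a grid edge with probability at most $4h^2$. By (4), $h\mathbb M(S_k)\le C\eta$. So with probability $1-o(1)$ there are at most $\sqrt\eta/h^2$ crossings, and none lies within $h^3$ of an edge. Condition on this event.

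Call a face *odd* if it contains an odd number of crossings. Let $S_k'$ be the sum, over odd faces, of the segments joining the centres of the two adjacent cubes. To form $R_k$, cone the part of $S_k$ in each cube from the centre of that cube. Then add, for each crossing, the triangle spanned by the crossing and the two adjacent centres. This gives $\partial R_k=S_k+S_k'$ and $\mathbb M(R_k)\le h\mathbb M(S_k)+\sqrt\eta$.

*The cost of an odd face.* Extend $\pm n$ to an inner collar of $\mathcal M$, constantly along normals. Put $\rho=t_0$ on $E$. This bounds the gradient of the extension and gives $\Phi(\rho)=0$ on $E$. By (3), $n$ turns into $-n$ along any circle in a face that avoids the crossings and encloses an odd number of them. So $\int\rho\ge\pi$ on such a circle.

Let $F$ be an odd face, let $t\ge t_0$, and put $R=1/(2t)$. Start with the crossings in $F$, viewed as closed discs of radius $0$. Repeat the following two operations until the radii sum to $R$.

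* Choose a disc containing an odd number of crossings, and enlarge it concentrically until it touches another disc.
* While two discs meet, replace them by one disc that contains both and whose radius is the sum of their radii.

A disc of the required parity always exists, and there are only finitely many mergers. Each disc contains a crossing and has diameter at most $2R\le h^3$, so it stays in $F$. If $A$ is the union of the discs and $r_i$ are their radii, both operations preserve the inequality $\int_A\rho\ge\pi\sum r_i$. At the end, $\int_A\rho\ge\pi R$ and $\mathcal H^2(A)\le\pi R^2$. Hence
$$\int_F(\rho-t)_+\ge\pi R-t\pi R^2=\frac\pi{4t}.$$
Integrating in $t$ gives
$$\eta s_*^2\int_F\Phi(\rho)\ge\frac\pi2s_*^2\,\eta\log\frac{t_1}{t_0}=\kappa+o(1).$$

Summing over the grid planes $\Pi$ orthogonal to $\tau_i$, we get
$$(\kappa+o(1))\operatorname{len}_i(O)\le h\sum_\Pi\int_{\Pi\cap(O+B_h)}\eta s_*^2\Phi(\rho).$$
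The unconditioned mean of the right side is $\mu_k(O+B_h)$. Conditioning increases it by a factor of at most $1+o(1)$. ∎

## 6. Proof of part (i)

Take the regularization of Proposition 1, and define
$$Z_{k,p}=\{n\cdot p=0\}\subset\overline\Omega\setminus S_k,\qquad U_{k,p}=\{n_3\,(n\cdot p)<0\}\subset\Omega\setminus S_k,$$
$$G_{k,p}=\{\nu^k_3\,(\nu^k\cdot p)<0\}\subset\mathcal M .$$
These sets do not depend on the sign of $n$.

On $U_{k,p}$ we have $|n_3|p_3<|n'||p'|$, that is, $|n'|>p_3$. So $U_{k,p}$ is bounded for large $k$, uniformly for $p_3$ bounded below. By (4),
$$|U_{k,p}\cap\Omega_k|\le C\eta/p_3^2.\tag{11}$$

For almost every $p$, the set $Z_{k,p}$ meets $\mathcal M$ in a null set, by Fubini, and has finite area, by (7). Then
$$T_{k,p}:=T_k+[G_{k,p}]+\partial[U_{k,p}]$$
has finite mass. Away from $Z_{k,p}\cup S_k\cup\Gamma_k$, the set $U_{k,p}$ is locally a $C^1$ domain with boundary $T_k\cup G_{k,p}$, so $T_{k,p}$ vanishes there. By (G1),
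$$\|T_{k,p}\|\big(B(0,\eta^{-1/4})\big)\le\mathcal H^2(Z_{k,p}\cap\Omega_k).\tag{12}$$

**Compactness.** By (5) and (7), we can choose such a $p=p_k$, with third component at least $\frac12$, so that the right side of (12) stays bounded. By (4) and (10), we can choose $S_k'$ of bounded mass. The chains
$$T_{k,p_k}+[G_{k,p_k}]+R_k=T_k+\partial[U_{k,p_k}]+R_k$$
have boundary $S_k'+\Gamma_k$ and satisfy the hypothesis of (G2). A subsequence converges locally to a chain $T$ of finite mass and finite boundary mass.

By (11) and $\mathbb M(R_k)\to0$, also $T_k\to T$ locally. Hence $S_k\to S:=\partial T+\Gamma$, and $(T,S)\in\mathcal A_0$. We may also assume that $\mu_k\rightharpoonup\mu$ as Radon measures on $\mathbb R^3$.

**The surface terms.** For almost every $p$, the set $\{\nu\cdot p=0\}$ is null in $\mathcal M$, so $G_{k,p}\to G_p$ in measure. By (11), $T_{k,p}\to T+[G_p]$ locally. Lower semicontinuity, (12), Fatou's lemma and (7) give
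$$4s_*c_*\,\mathbb E\,\mathbb M(T+[G_p])\le\liminf\,2s_*c_*\int_{\Omega_k}|n'|\rho.\tag{13}$$

**The line term.** Fix a ball $O$, an orthonormal basis $(\tau_i)$, and $\varepsilon>0$. Let $J$ be the linear map that fixes $\tau_1$ and multiplies $\tau_2,\tau_3$ by $\varepsilon$. Then
$$\|J_\#S_k'\|(JO)=\operatorname{len}_1(O)+\varepsilon\operatorname{len}_2(O)+\varepsilon\operatorname{len}_3(O).$$
Choose $S_k'$ for which this quantity is at most its mean. Since $S_k'\to S$ locally, lower semicontinuity and (10) give
$$\kappa\int_O|\tau_S\cdot\tau_1|\,d\|S\|\le\kappa\,\|J_\#S\|(JO)\le(1+2\varepsilon)\mu(\overline O),$$
where $\tau_S$ is the unit tangent of $S$.

Let $\varepsilon\to0$ and differentiate the measures. We get $d\mu/d\|S\|\ge\kappa|\tau_S\cdot\tau_1|$ at $\|S\|$-almost every point. Taking a countable dense set of directions $\tau_1$ gives $\mu\ge\kappa\|S\|$. Therefore
$$\kappa\,\mathbb M(S)\le\liminf\mu_k(\Omega_k).$$
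Adding this to (13), and using (5) and (9), proves (i). ∎

## 7. Proof of part (ii)

### 7.1 Approximation

Call $(T,S,\Sigma)$ a *simple triple* if:

* $(T,S)\in\mathcal A_0$, $T$ has finite mass, and $S$ is a polygonal cycle in $\Omega$;
* $\Sigma\subset\overline\Omega$ is as in (G4), $\mathcal H^2(\Sigma\cap\mathcal M)=0$, and $\operatorname{spt}T\subset\Sigma\cup\mathcal M$.

In particular $S\subset\Sigma$. Let $\mathcal E_0(T,S,\Sigma)$ denote $\mathcal E_0(T,S)$ with $\|T\|(\Omega)$ replaced by $\mathcal H^2(\Sigma)$.

**Lemma 4.** *Every $(T,S)\in\mathcal A_0$ is the flat limit of the pairs $(T^i,S^i)$ of simple triples with $\limsup\mathcal E_0(T^i,S^i,\Sigma^i)\le\mathcal E_0(T,S)$.*

**Proof.** We first derive a standard consequence of (G3); compare [17, §1.2].

$(*)$ *Let $A$ have finite mass, compact support in $\Omega$, and polyhedral boundary. For $\varepsilon>0$, we can write $A=P+\partial V$ with compact supports in $\Omega$, where $P$ is polyhedral, $\mathbb M(P)\le\mathbb M(A)+C\varepsilon$ and $\mathbb M(V)\le C\varepsilon$.*

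By rectifiability, $A$ is arbitrarily close in mass to a finite sum of disjoint $C^1$ simplices in $\Omega$. Replace these by fine piecewise affine interpolants. The homotopy formula gives $A=P_0+X+\partial V_0$, with $P_0$ polyhedral, $\mathbb M(P_0)\le\mathbb M(A)+\varepsilon$ and $\mathbb M(X)+\mathbb M(V_0)\le\varepsilon$. Since $\partial X=\partial A+\partial P_0$ is polyhedral, (G3) with small $r$ proves $(*)$.

Extend $\nu$ constantly along normals and cut it off, obtaining $\bar\nu\in C_c^1(\mathbb R^3)$. For small $t>0$, the map $\varphi=\mathrm{id}+t\bar\nu$ sends $\overline\Omega$ into $\Omega$.

Suppose first that $\mathcal E_0(T,S)<\infty$. Projection onto a large ball changes $T$ by a chain of small mass and does not increase $\mathcal E_0$. So we may assume compact support.

Choose a finite disjoint union $G$ of $C^1$ discs in $\mathcal M$ with $\|T+[G]\|(\mathcal M)<\varepsilon$. The chain $A=T+[G]$ satisfies
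$$\mathbb M(A)\le\|T\|(\Omega)+\varepsilon,\qquad \partial A=S+\gamma,$$
where $\gamma=\Gamma+\partial[G]$ is a finite sum of $C^1$ loops in $\mathcal M$.

Let $H_1$ be the ruled strips joining these loops to their images under $\varphi$. Let $H_2\subset\Omega$ be the ruled strips joining the images to inscribed polygons, whose sum we call $\gamma'$. For small $t$ and fine polygons, the strips have total area less than $\varepsilon$.

Apply $(*)$ to write $\varphi_\#S=S'+\partial V$. The chain $\varphi_\#A+V+H_2$ has the polygonal boundary $S'+\gamma'$. Apply $(*)$ to it, obtaining a polyhedral chain $P$. Put
$$T'=P+H_1+H_2+[G],$$
and let $\Sigma$ be the union of $\operatorname{spt}P$ and the strips. Then $\partial T'=S'+\Gamma$, the triple $(T',S',\Sigma)$ is simple, and the part of $T'$ on $\mathcal M$ is $[G]$. For small $t$, the flat norm of $T+T'$ is $O(\varepsilon)$, and $\mathcal E_0(T',S',\Sigma)\le\mathcal E_0(T,S)+O(\varepsilon)$.

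If $\mathcal E_0(T,S)=\infty$, only flat approximation is needed. As $t\to0$, $\varphi_\#T\to T$. Each $\varphi_\#T$ is supported in $\Omega$, so it is a flat limit of polyhedral chains $P$ in $\Omega$. Apply the first case to the pairs $(P,\partial P+\Gamma)$. ∎

By a diagonal argument, it now suffices to treat a simple triple and to reach the energy $\mathcal E_0(T,S,\Sigma)$ up to an arbitrarily small error. Fix such a triple.

### 7.2 The phase

Write $S$ as a sum of segments that meet only at endpoints. Let $d_i$ be the distance to the $i$-th segment.

**Lemma 5.** *There is a function $\omega:\mathbb R^3\to S^1$ which, on each ball disjoint from $S$, factors almost everywhere as $\omega=\sigma w$. Here $w$ is smooth and $S^1$-valued, $\sigma$ takes the values $\pm1$, and in that ball*
$$\partial[\{\sigma=-1\}]=T+[\mathcal M_-],\qquad |\nabla w|\le\sum_i\frac1{2d_i}.$$

**Proof.** Every vertex of $S$ has even degree, so $S$ can be oriented as an integer cycle. Let $\Delta$ be an oriented cone over this cycle, and let $\Theta(x)$ be the solid angle subtended by $\Delta$ at $x$.

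Classically, $\Theta$ is smooth off $\Delta$ and jumps by $\pm4\pi$ across each triangle. Its gradient is the Biot–Savart field
$$\pm\int_S\frac{(x-x')\times dx'}{|x-x'|^3}.$$
This field is smooth and curl-free off $S$. Direct integration shows that the $i$-th segment contributes at most $2/d_i$.

On a ball disjoint from $S$, choose a smooth primitive $\widehat\Theta$ of the field with $\Theta-\widehat\Theta\in4\pi\mathbb Z$, and put $w=e^{i\widehat\Theta/4}$. Then $e^{i\Theta/4}/w=\pm1$ changes sign exactly across $\Delta$ mod 2. By (G1), the cycle $T+[\mathcal M_-]+\Delta$ equals $\partial[U]$ for some set $U$. Take $\omega=(1-2\cdot\mathbf 1_U)e^{i\Theta/4}$. ∎

Since $w^2=\omega^2$, the local pairs $(w,\sigma)$ are unique up to a common sign. The function $\sigma$ is locally constant off $\Sigma\cup\mathcal M$, in particular inside $E$. Requiring $\sigma=1$ inside $E$ therefore makes the pair single-valued on a neighbourhood of $\mathcal M$. We always use this choice there.

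Let $\sigma^+$ be the trace of $\sigma$ on $\mathcal M$ from $\Omega$. By Lemma 5, it equals $\operatorname{sign}\nu_3$ off $T$ and $-\operatorname{sign}\nu_3$ on $T$. Thus
$$\mathcal E_0(T,S,\Sigma)=2s_*c_*\int_{\mathcal M}(1-\sigma^+\nu_3)+4s_*c_*\mathcal H^2(\Sigma)+\kappa\,\mathbb M(S).\tag{14}$$

### 7.3 The recovery sequence

*The profile.* Fix $\varepsilon>0$. Let $q$ be the odd function that solves $q'=\cos q+\varepsilon$ until it reaches $\pm\pi/2$, at $\pm L$, and is constant beyond. The even function $j=q'^2+\cos^2q$ vanishes outside $[-L,L]$ and satisfies $j\le2q'(\cos q+\varepsilon)$. Hence
$$\int_t^\infty j\le2(1-\sin q(t))+2\pi\varepsilon.\tag{15}$$

Put $\ell=s_*\eta/c_*$. Write $d_S,d_\Sigma,d_{\mathcal M}$ for the distances to these sets, and put $d=\min(d_\Sigma,d_{\mathcal M})$. In $\Omega$, define the layers
$$\Lambda_\Sigma=\{d_\Sigma<3L\ell\},\qquad \Lambda_{\mathcal M}=\{d_{\mathcal M}<3L\ell\},\qquad \Lambda=\Lambda_\Sigma\cup\Lambda_{\mathcal M}.$$
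Applying (G4) to $\Sigma$, $\mathcal M$ and their union gives $|\Lambda|=O(\eta)$ and $|\Lambda_\Sigma\cap\Lambda_{\mathcal M}|=o(\eta)$.

Let $\zeta=\min\{1,(3-d_{\mathcal M}/(L\ell))_+\}$. Near $\mathcal M$, extend $\nu$ constantly along normals. There, define the Lipschitz function $v=q^{-1}(\arcsin\nu_3)\in[-L,L]$.

*The horizontal direction.* Choose $\alpha\in C_c^1(\mathbb R^3,\mathbb C)$ with $\alpha=\nu'\overline w$ near $\mathcal M$. Its zeros may be degenerate, so we shift it. Fix a small $y_0\in\mathbb C$, with $|y_0|<\frac18$, such that the compact set
$$K=S\cup\big((\Sigma\cup\mathcal M)\cap\{\alpha=y_0\}\big)$$
is $\mathcal H^2$-null. Only countably many values of $y_0$ fail this condition.

For $y\in\mathbb C$, put $m=\max(|\alpha-y|,\xi)$. At each point, the mean of $m^{-2}$ over the disc $|y-y_0|<\eta^{1/4}$ is at most $C\eta^{-1/2}|\log\xi|$. So we can choose $y=y_k\to y_0$ with
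$$\eta\int_\Lambda m^{-2}\le C\eta^{3/2}|\log\xi|\to0 .$$

*The formula.* Define
$$\psi=q\Big(\frac{\sigma d}\ell+\zeta v\Big),\qquad u=w\,\frac{\alpha-y}m,\qquad N=\big(u\cos\psi+\zeta(\nu'-|\nu'|u),\ \sin\psi\big),$$
$$\boxed{\ Q_k=s_*\min\Big(1,\frac{d_S}\xi\Big)\frac{N\otimes N-\frac13|N|^2I}{\max(|N|^2,\frac14)}+\chi\,(Q_k^\infty-Q_\infty).\ }\tag{16}$$
Here $\chi$ is a fixed smooth function with values in $[0,1]$. It vanishes near $E\cup\Sigma$ and equals $1$ outside a ball.

This map has the required basic properties.

* It is well defined. Near $\mathcal M$ the pair $(w,\sigma)$ is fixed. Where $\zeta=0$, changing its sign replaces $N$ by $-N$.
* It is Lipschitz, with $|\nabla Q_k|\le C/\xi$. Indeed, $\sigma d$ is locally 1-Lipschitz off $S$, and $|\nabla w|\le C/d_S$.
* On $\mathcal M$, $\psi=\arcsin\nu_3$ and $N=\nu$. Outside $\Lambda$, $N=\sigma\mathbf e_3$.

So $Q_k\in\mathcal A_k$ and $|Q_k|\le\max(|Q_\infty|,|Q_k^\infty|)$.

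### 7.4 Its energy

Constants $C$ may now depend on the triple and on $\varepsilon$, but not on $k$ or $y_0$. By (2), the energy outside $\Lambda$ tends to $0$.

*The cores.* Let $K_k=\{d_S<\xi\}\cup(\Lambda\cap\{|\alpha-y|<\xi\})$. Since $e_k(Q_k)\le C\xi^{-2}$,
$$\eta\int_{K_k}e_k(Q_k)\le C\eta+C\eta\int_\Lambda m^{-2}\to0 .$$

*The boundary correction.* On $\Lambda\setminus K_k$ we have $|u|=1$ and $|\nabla u|\le|\nabla w|+C/m$. The vector $N_0=(u\cos\psi,\sin\psi)$ has unit length, and $|\nabla N_0|^2\le|\nabla\psi|^2+|\nabla u|^2$.

It differs from $N$ only in $\Lambda_{\mathcal M}$. There $\nabla w$ is bounded and $u=(\nu'-yw)/|\nu'-yw|$, so $|\nu'-|\nu'|u|\le2|y|$. Consequently, on $\Lambda_{\mathcal M}\setminus K_k$,
$$|N-N_0|\le2|y|,\qquad |\nabla(N-N_0)|\le C\Big(\frac{|y|}\eta+\frac1m\Big),\qquad |\nabla N_0|\le C\Big(\frac1\eta+\frac1m\Big).$$
So on all of $\Lambda\setminus K_k$ we have $Q_k=Q[\hat n]$ with $\hat n=N/|N|$, and
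$$\eta e_k(Q_k)=s_*c_*\big(\ell|\nabla\hat n|^2+|\hat n'|^2/\ell\big)+\eta C_0 .$$
Use $|\nabla\hat n|\le|\nabla N|/|N|$, the three bounds above, and Cauchy–Schwarz. We obtain
$$\eta\mathcal E_k(Q_k)\le s_*c_*\int_\Lambda\Big(\ell|\nabla\psi|^2+\frac{\cos^2\psi}\ell\Big)+\eta s_*^2\int_{\Lambda\setminus K_k}|\nabla u|^2+C|y_0|+o(1).\tag{17}$$

*The line term.* For $i\ne i'$, the function $1/(d_id_{i'})$ is locally integrable. Indeed, near a common endpoint $x_0$ it is at most $C(d_i^{-1}+d_{i'}^{-1})/|x-x_0|$, and Hölder's inequality applies. Lemma 5 and cylindrical coordinates therefore give
$$\int_{\Lambda\cap\{d_S\ge\xi\}}|\nabla w|^2\le\frac\pi2\,\mathbb M(S)\,|\log\xi|+C .$$
Since $\eta\int_\Lambda m^{-2}\to0$, the second term of (17) is at most $\kappa\,\mathbb M(S)+o(1)$.

*The surface terms.* The first integrand in (17) is at most $C/\eta$. So $\Lambda_\Sigma\cap\Lambda_{\mathcal M}$ contributes $o(1)$ to that integral.

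On $\Lambda_\Sigma\setminus\Lambda_{\mathcal M}$, the integrand is $j(d_\Sigma/\ell)/\ell$. By (G4), the image of the measure $dx/\ell$ under $d_\Sigma/\ell$ converges to $2\mathcal H^2(\Sigma)\,dt$ on $[0,\infty)$. By (15), this region contributes at most
$$4(1+\pi\varepsilon)\mathcal H^2(\Sigma)+o(1).$$

On $\Lambda_{\mathcal M}\setminus\Lambda_\Sigma$, the normal segment to $\mathcal M$ misses $\Sigma$. So $\sigma$ equals $\sigma^+$ at the foot of that segment. Moreover $\psi=q(\sigma d_{\mathcal M}/\ell+v)$, because both sides equal $\sigma\pi/2$ where $\zeta<1$. The integrand is thus at most $j(d_{\mathcal M}/\ell+\sigma v)/\ell+C$. By normal coordinates and (15), this region contributes at most
$$\int_{\mathcal M}\int_{\sigma^+v}^\infty j+o(1)\le2\int_{\mathcal M}(1-\sigma^+\nu_3+\pi\varepsilon)+o(1).$$

Comparing with (14), we conclude that
$$\limsup\eta\mathcal E_k(Q_k)\le\mathcal E_0(T,S,\Sigma)+4\pi s_*c_*\,\varepsilon\,\mathcal H^2(\Sigma\cup\mathcal M)+C|y_0| .$$
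The error is arbitrarily small if we choose first $\varepsilon$ and then $y_0$.

### 7.5 Its limit

Regularize $Q_k$ by Proposition 1, with $\|\widetilde Q_k-Q_k\|_\infty\to0$. By Section 6, every subsequence of $T_k$ has a further subsequence converging locally to a chain $\overline T$ of finite mass. We show that $\overline T=T$.

Take a small ball $B$ whose closure misses $K$, and which is either compactly contained in $\Omega$ or centred on $\mathcal M$. For large $k$, it misses $K_k$. So on $B\cap\overline\Omega$, the leading eigenvector of $\widetilde Q_k-Y_k$ has a continuous orientation $n$ with $n-N/|N|\to0$ uniformly. On $\mathcal M$ this orientation is $\nu^k$. Thus, in $B$,
$$T_k=\partial[\Omega\cap B\cap\{n_3<0\}]+[\{\nu^k_3<0\}].$$
At every point of $(B\cap\Omega)\setminus\Sigma$, we have $n_3\to\sigma$. Passing to the limit and using Lemma 5,
$$\overline T=\partial[\{\sigma=-1\}]+[\mathcal M_-]=T\quad\text{in }B .$$

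Hence $T+\overline T$ is a finite-mass 2-chain supported in the $\mathcal H^2$-null set $K$. By (G1), it vanishes. So the whole sequence $T_k$ converges locally to $T$, and $S_k=\partial T_k+\Gamma_k\to S$.

Local flat convergence is tested on countably many balls. A diagonal choice of the simple triple, of $\varepsilon$ and of $y_0$ therefore completes the proof of (ii). ∎

## References

1. S. Alama, L. Bronsard, X. Lamy, *Spherical particle in nematic liquid crystal under an external field: the Saturn ring regime*, J. Nonlinear Sci. 28 (2018).
2. F. Alouges, A. Chambolle, D. Stantejsky, *The Saturn ring effect in nematic liquid crystals with external field: effective energy and hysteresis*, Arch. Ration. Mech. Anal. 241 (2021).
3. F. Alouges, A. Chambolle, D. Stantejsky, *Convergence to line and surface energies in nematic liquid crystal colloids with external magnetic field*, arXiv:2202.10703.
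4. G. Canevari, G. Orlandi, *Topological singular set of vector-valued maps, II: Γ-convergence for Ginzburg–Landau type functionals*, arXiv:2003.01354.
5. R. Hardt, D. Kinderlehrer, F.-H. Lin, *Existence and partial regularity of static liquid crystal configurations*, Comm. Math. Phys. 105 (1986).
6. J. Dávila, R. Ignat, *Lifting of BV functions with values in $S^1$*, C. R. Math. Acad. Sci. Paris 337 (2003).
7. R. Ignat, X. Lamy, *Lifting of $\mathbb{RP}^{d-1}$-valued maps in BV and applications to uniaxial Q-tensors*, Calc. Var. Partial Differential Equations 58 (2019).
8. G. Alberti, S. Baldo, G. Orlandi, *Variational convergence for functionals of Ginzburg–Landau type*, Indiana Univ. Math. J. 54 (2005).
9. R. L. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).
10. E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).
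11. C. Irving, B. Van Vaerenbergh, *Universality of renormalisable mappings in two dimensions: the case of polar convex integrands*, arXiv:2411.17520.
12. L. Modica, *The gradient theory of phase transitions and the minimal interface criterion*, Arch. Ration. Mech. Anal. 98 (1987).
13. J. Binysh, G. P. Alexander, *Maxwell's theory of solid angle and the construction of knotted fields*, J. Phys. A 51 (2018).
14. W. H. Fleming, *Flat chains over a finite coefficient group*, Trans. Amer. Math. Soc. 121 (1966).
15. B. White, *The deformation theorem for flat chains*, Acta Math. 183 (1999).
16. H. Federer, *Geometric Measure Theory*, Springer, 1969.
17. A. Chambolle, L. Ferrari, B. Merlet, *Strong approximation in h-mass of rectifiable currents under homological constraint*, arXiv:1806.05046.
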